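\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bfA}{{\mathbf A}}
\newcommand{\bfC}{{\mathbf C}}
\newcommand{\oN}{{\overline N}}
\newcommand{\hyp}{{\rm hyp}}
\newcommand{\ram}{{\rm ram}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title{Moving targets of $p$-adic meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamanoi's second main theorem for $q$ moving targets ignores multiplicities and has coefficient $q-2$. Over $\bfC_p$ such an inequality was known with coefficient $2q/5$. We obtain the sharp coefficient $q-2$ for all transcendental $p$-adic meromorphic functions of order zero and all rational or algebraic targets. We also obtain it for order less than one and rational targets with distinct values at infinity, and for rational targets and entire functions of arbitrary growth whose zeros are not too concentrated. These results follow from one inequality, valid for arbitrary functions and targets, whose error term is expressed through the different on the Berkovich line. The general case of small targets remains open.
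\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $K$ be an algebraically closed field of characteristic zero, complete for a non-archimedean absolute value of residue characteristic $p>0$. We normalize the absolute value by $|p|=1/p$. Let $f$ be a transcendental meromorphic function on $K$ with characteristic function $T(r,f)$. A meromorphic function $a$, or the constant $\infty$, is a {\em small target} if $T(r,a)=o(T(r,f))$. We write $\oN(r,f=a)$ for the counting function of the solutions of $f=a$, each taken once.

A basic open problem of $p$-adic value distribution theory is whether any distinct small targets $a_1,\dots,a_q$ satisfy
\begin{equation}\label{goal}
(q-2)T(r,f)\le\sum_{i=1}^q\oN(r,f=a_i)+o(T(r,f)).
\end{equation}
The problem is open even for rational targets, such as $0,1,\infty,z$. One difficulty is specific to mixed characteristic. A function with many zeros can have a very small derivative, because its reductions can be inseparable. So $f$ may move more slowly than its targets, although it grows much faster.

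In this paper we bound the failure of (\ref{goal}) by a sum over the points of the Berkovich line where $f$ does not outrun the targets. We then show that this sum is negligible for several large classes of functions. In particular, we solve the problem for rational and algebraic targets when $f$ has order zero.

\subsection{Known results}

\subsubsection{The complex case}
Over $\bfC$, Sauer \cite{Sauer} used Ahlfors' theory of covering surfaces to treat rational targets with distinct values at infinity. Yamanoi proved (\ref{goal}), outside an exceptional set of radii, for all rational targets \cite{Yam05} and for all small targets \cite{Yam04}. For complex function fields there is also a recent proof by a curvature estimate \cite{curv}. These arguments are archimedean.

\subsubsection{The $p$-adic case}
For constant targets, (\ref{goal}) is the second main theorem of $p$-adic Nevanlinna theory, see \cite{KQ}, \cite{Bou} and \cite{HY}. A treatment of fixed targets on Berkovich curves is given in \cite{CP}. If multiplicities are counted, the theorem follows from the first main theorem \cite{Ru}, so its content lies in the truncation.

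Three small targets can be made constant by a M\"obius transformation. For $q$ small targets, Escassut and Yang \cite{EY} proved the inequality with $q/3$ in place of $q-2$. An and Phuong \cite[Theorem~1]{AP} raised the coefficient to $2q/5$ for $q\ge5$, and they point out that an analogue of Yamanoi's theorem is missing. We know of no better coefficient in the literature, even for rational targets and functions of slow growth.

\subsubsection{The different}
Cohen, Temkin and Trushin \cite{CTT} showed that the different of a morphism of Berkovich curves is the factor by which it contracts the norm of differentials. They also showed that it is at least the $p$-adic absolute value of the local degree. This bound is what limits the slowness of $f$ in our argument. We recall its short proof on the line, and we use the general statement for coverings.

\subsection{Main results and outline of the paper}
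None of the inequalities below requires an exceptional set of radii. The {\em order} of $f$ is $\rho=\limsup_{r\to\infty}\log T(r,f)/\log r$.

\subsubsection{Functions of order zero}
If $\rho=0$ then (\ref{goal}) holds for all rational targets, by Theorem~\ref{orderth}. Hence the truncated defects of $f$ at all rational functions add up to at most $2$, see Corollary~\ref{defectcor}. Algebraic targets are allowed too. If $P(z,w)$ is a squarefree polynomial of degree $q$ in $w$, then Corollary~\ref{algcor} gives
$$(q-2)T(r,f)\le\oN\big(r,P(z,f)=0\big)+o(T(r,f)).$$
The coefficient $q-2$ is optimal for every choice of rational targets. In Theorem~\ref{coverth} we extend the result on rational targets to functions on finite coverings of the line. There the ramification term appears with coefficient one, as in \cite{Yam04}.

\subsubsection{Functions of positive order}
For rational targets and $\rho<1/3$, Theorem~\ref{orderth} gives the coefficient $(1-3\rho)(q-2)$. It exceeds $2q/5$ for all $q\ge5$ when $\rho<1/9$. If the targets have distinct values at infinity, then (\ref{goal}) holds whenever $\rho<1$, with error term $O(\log r)$.

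\subsubsection{Functions of arbitrary growth}
Suppose that $f$ is entire or, more generally, that $\infty$ is a deficient value of $f$. Let $\nu(r)$ be the largest number of zeros of $f$ in one disc $|z-b|<|b|$ with $|b|\le r$. By Theorem~\ref{defth}, inequality (\ref{goal}) holds for all rational targets if $\nu(r)\log\nu(r)=o(T(r,f))$. If $\nu$ is bounded, it holds for all small targets.

\subsubsection{The method}
Section~\ref{plsec} collects the potential theory that we need. Section~\ref{mainsec} proves Theorem~\ref{mainth}: for arbitrary $f$, arbitrary targets and $0\le\kappa\le1/3$,
$$(1-3\kappa)(q-2)T(r,f)\le\sum_i\oN(r,f=a_i)+W_\kappa(r)+O\Big(\log r+\sum_iT(r,a_i)\Big).$$
Here $W_\kappa$ counts certain points of type 2, which we call slow nodes. Section~\ref{appsec} estimates $W_\kappa$, and Section~\ref{coversec} deals with coverings.

The proof normalizes three targets at a time to $0,1,\infty$. This turns $f$ into finitely many functions $h$, and we apply Jensen's formula to
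$$u=\max_h\Big(\log|h'/h|-\kappa\big|\log|h|\big|\Big).$$
Each solution of $f=a_i$ contributes at most a simple pole to $u$. Where $f$ outruns the targets, the Laplacian of $u$ is almost as large as for constant targets. The term with $\kappa$ suppresses a normalization at the points far from its three targets, which is needed when the targets collide at infinity. The general principle of treating the targets as constant where $f$ varies faster goes back to \cite{Sauer} and \cite{Yam04}.

\subsection{What remains open}
We do not prove (\ref{goal}) in full generality. For rational targets and fast growth, we cannot always control the points at which the reduction is highly inseparable. For transcendental targets, one must also control the points at which a cross-ratio of the targets has non-constant reduction. By Theorem~\ref{mainth} and Remark~\ref{slowrem}, these are the only two obstacles.

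\setcounter{tocdepth}{1}
\tableofcontents

\section{Piecewise linear functions near infinity}\label{plsec}
This section fixes notation and recalls standard facts. We refer to \cite{BR} for the Berkovich line and to \cite{HY} for meromorphic functions.

\subsection{Laplacians}

\subsubsection{Conventions}
Fix $r_0>1$ and let $U$ be the domain $|z|>r_0$ of the Berkovich affine line. A {\em meromorphic function} means one that is meromorphic on $|z|>r_1$ for some $r_1<r_0$. Estimates refer to $r\to\infty$, and implied constants may depend on all the data except $r$. We may enlarge $r_0$, since this changes each counting function by $O(\log r)$.

Let $U^\hyp$ be the set of points of $U$ that are not of type 1. For $y\in U$ put $|y|=|z|_y$ and $\rad(y)=\inf_{c\in K}|z-c|_y$. Thus $\rad(y)\le|y|$. Let $\zeta_r$ be the maximal point of the disc $|z|\le r$, and write $|h|_r=|h|_{\zeta_r}$. The complement of the points $\zeta_r$ in $U$ is a disjoint union of discs $|z-b|<|b|$, which we call {\em maximal discs}.

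\subsubsection{PL functions}\label{pldef}
A {\em PL function} is a real function on $U^\hyp$ obtained from functions $\log|h|$, with $h\neq0$ meromorphic, by finitely many real linear combinations and maxima. On a closed annulus, a non-zero meromorphic function is a rational function times a function of absolute value one. So on each annulus $r_0\le|z|\le r$ a PL function is locally constant outside a finite tree, and it is affine in $\log\rad$ on each edge. The leaves of the tree may be of type 1.

The Laplacian $\Delta u(y)$ is the sum of the outgoing slopes of $u$ along all branches at $y$. At a point of type 1 it is the slope with respect to $\log\rad$ along the unique branch. We denote by $\Delta^\hyp u$ the restriction of $\Delta u$ to $U^\hyp$. We use three properties.

(a) $\Delta$ is linear and $\Delta\log|h|=\dv(h)$. In particular, $\Delta^\hyp\log|h|=0$.

(b) If $u\ge v$ near $y\in U^\hyp$ and $u(y)=v(y)$, then $\Delta u(y)\ge\Delta v(y)$.

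(c) If $u\ge0$, then $\Delta u(b)\le0$ at each point $b$ of type 1.

Property (b) holds slope by slope. Property (c) holds because $\log\rad$ tends to $-\infty$ at $b$.

\subsubsection{The degree of the reduction}\label{redsec}
If $y$ is of type 2 and $|h|_y=1$, the reduction $\widetilde h$ is a rational function on the residue curve at $y$. Let $n_h(y)$ be its degree, which is zero if $\widetilde h$ is constant. In all other cases put $n_h(y)=0$. The functions $h$, $1/h$ and $1-h$ have the same $n_h$. The slopes of $\log|h|$ at $y$ are the orders of $\widetilde h$, and therefore
$$\Delta\log^+|h|=n_h-\dv_\infty(h),$$
where $\dv_\infty(h)$ is the divisor of poles.

\subsection{Nevanlinna functions}

\subsubsection{Jensen's formula}
Let $\mu$ be a real function on $U$ whose support in each set $|z|\le r$ is finite. We put
$$N(r,\mu)=\sum_{y\in U,\ |y|\le r}\mu(y)\log\frac r{|y|}.$$

\begin{lemma}\label{jensenlem}
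Let $u$ and $v$ be PL functions.

(i) $u(\zeta_r)=N(r,\Delta u)+O(\log r)$.

(ii) If $v\le u$, then $N(r,\Delta^\hyp v)\le N(r,\Delta^\hyp u)+O(\log r)$.
\end{lemma}
\begin{proof}
Sum $\Delta u$ over $r_0<|y|\le s$. The two slopes of each inner edge cancel. What remains is the right derivative of $u(\zeta_s)$ with respect to $\log s$, minus the same derivative at $r_0$. Integration gives (i).

For (ii) we may assume that $v=0$. By (i) and \ref{pldef}(c),
$$0\le u(\zeta_r)\le N(r,\Delta^\hyp u)+O(\log r).\qedhere$$
\end{proof}

\subsubsection{The characteristic function}\label{charsec}
Put $m(r,h)=\log^+|h|_r$ and $T(r,h)=m(r,h)+N(r,\dv_\infty h)$. By Lemma~\ref{jensenlem}(i),
\begin{equation}\label{chareq}
T(r,h)=N(r,n_h)+O(\log r).
\end{equation}
In particular, $T(r,1/h)=T(r,h)+O(\log r)$. The characteristic of a sum or of a product is at most the sum of the characteristics. We put $T(r,\infty)=0$. If $h$ is meromorphic on $K$ and transcendental, then $\log r=o(T(r,h))$.

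Finally, $\oN(r,f=a)$ is $N(r,\mu)$ for the indicator function $\mu$ of the set of zeros of $f-a$, or of the set of poles of $f$ when $a=\infty$.

\subsection{The different}

\subsubsection{Norms of differentials}
For $y\in U^\hyp$ put $\|g\,dz\|_y=|g|_y\rad(y)$. If $n_h(y)>0$ we write
$$\delta_h(y)=\|dh\|_y.$$
This is the value at $y$ of the different function of the morphism $h$, see \cite[Corollary~2.4.6]{CTT}. Part (ii) of the next lemma is a special case of \cite[Theorem~4.2.6]{CTT}.

\begin{lemma}\label{difflem}
Let $h\ne0$ be meromorphic and let $y\in U^\hyp$.

(i) $\|dh/h\|_y\le1$.

(ii) If $n_h(y)>0$, then $\delta_h(y)\ge1/n_h(y)$.
\end{lemma}
\begin{proof}
Claim (i) is clear for $h=z-b$, hence it holds for rational functions. It extends to analytic functions on an annulus by approximation, and then to their quotients.

In (ii), the reduction of $h$ has a zero and a pole. At least one of them corresponds to a branch that does not point to $\infty$. This branch is represented by a thin annulus $s_0<|w|<\rad(y)$, where $w=z-b$. On it $h=cw^k(1+\eta)$, where $|\eta|<1$ and $k$ is a non-zero integer between $-n_h(y)$ and $n_h(y)$. The series $\log(1+\eta)$ converges on the annulus, and
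$$wh'/h=k+w\tfrac d{dw}\log(1+\eta).$$
This Laurent series has constant term $k$. So its norm on each circle $|w|=s$ is at least $|k|\ge1/n_h(y)$. Now let $s$ tend to $\rad(y)$.
\end{proof}

\section{The main inequality}\label{mainsec}

\subsection{Fast and slow nodes}

\subsubsection{The data}\label{datasec}
Let $q\ge3$. Let $a_1,\dots,a_q$ be distinct targets, each of which is a meromorphic function or $\infty$. Let $f$ be a meromorphic function different from all of them. Put
$$S(r)=\log r+\sum_{i=1}^qT(r,a_i).$$
A point of type 1 is {\em degenerate} if it is a pole of a finite target or a zero of the difference of two finite targets. Let $E(r)$ be the counting function of the degenerate points, each taken once. Then $E(r)=O(S(r))$.

\subsubsection{Normalizations and cross-ratios}
For distinct $i,j<q$, let $h_{ij}$ be the image of $f$ under the M\"obius transformation with meromorphic coefficients that takes $(a_i,a_j,a_q)$ to $(0,1,\infty)$. Then $h_{ji}=1-h_{ij}$ and $T(r,h_{ij})=T(r,f)+O(S(r))$.

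Let $\Lambda$ be the set of all quotients $h_{ij}/h_{ik}$. It consists of $1$ and of cross-ratios of the targets, and it does not depend on $f$. If $a_q=\infty$, then
$$h_{ij}=\frac{f-a_i}{a_j-a_i},\qquad \frac{h_{ij}}{h_{ik}}=\frac{a_k-a_i}{a_j-a_i}.$$

\subsubsection{The speed of the targets}
Fix $\kappa\in[0,1/3]$. For $y\in U^\hyp$ put
$$\sigma_\kappa(y)=\max_{\lambda\in\Lambda}\ \|d\lambda/\lambda\|_y\cdot\min\big(|\lambda|_y,|\lambda|_y^{-1}\big)^\kappa,
\qquad n(y)=\sum_{i<j<q}n_{h_{ij}}(y).$$

\begin{definition}\label{slowdef}
A {\em node} is a point $y$ with $n(y)>0$. It is {\em fast} if the following two conditions hold, and {\em slow} otherwise.

(1) $n_\lambda(y)=0$ for all $\lambda\in\Lambda$.

(2) $\delta_{h_{ij}}(y)>\sigma_\kappa(y)$ whenever $n_{h_{ij}}(y)>0$.

Let $w_\kappa(y)=n(y)$ at slow nodes and $w_\kappa(y)=0$ elsewhere. Put $W_\kappa(r)=N(r,w_\kappa)$.
\end{definition}

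\begin{remark}\label{slowrem}
Suppose that $\kappa>0$ and that (1) holds. Then $\sigma_\kappa(y)<1$. Indeed, if $|\lambda|_y\neq1$, the term of $\lambda$ is less than $1$ by Lemma~\ref{difflem}(i). If $|\lambda|_y=1$, then $\|d\lambda\|_y\le|\lambda-c|_y<1$ for some $c\in K$.

So at a slow node either a cross-ratio has non-constant reduction, or $\delta_{h_{ij}}(y)<1$ for some $i,j$. The second condition means that the reduction of $h_{ij}$ is inseparable.
\end{remark}

\subsection{The potential}\label{potsec}

\subsubsection{Definition}
In Section~\ref{potsec} we assume that $a_q=\infty$ and that no $h_{ij}$ is constant. All indices run through $1,\dots,q-1$. Consider the PL functions
$$u_{ij}=\log|h_{ij}'/h_{ij}|-\kappa\big|\log|h_{ij}|\big|,\qquad u=\max_{i\ne j}u_{ij},\qquad t=\min_i\log|f-a_i|,$$
and put $\mu=\Delta^\hyp(-t)$. We first show that $\mu$ has the total mass required in (\ref{goal}). Then we compare $\Delta u$ with $\mu$ point by point.

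\begin{lemma}\label{masslem}
$(q-2)T(r,f)\le N(r,\mu)+O(S(r))$.
\end{lemma}
\begin{proof}
Put $G_i=\prod_{j\ne i}(f-a_j)$ and $c_i=\prod_{j\ne i}(a_i-a_j)^{-1}$. The function
$$v=\max_i\log|G_i|=\sum_i\log|f-a_i|-t$$
satisfies $\Delta^\hyp v=\mu$. Lagrange interpolation gives
$$1=\sum_ic_iG_i,\qquad f^{q-2}=\sum_ic_ia_i^{q-2}G_i.$$
Therefore
$$(q-2)\log^+|f|\le v+\sum_i\big(\log^+|c_i|+\log^+|c_ia_i^{q-2}|\big).$$
It remains to apply Lemma~\ref{jensenlem}(ii) and (\ref{chareq}).
\end{proof}

\subsubsection{Arbitrary points}
The following estimates do not involve the speed of the targets.

\begin{lemma}\label{crudelem}
(i) If $y\in U^\hyp$, then $\mu(y)\le n(y)$ and $\Delta u(y)\ge-2\kappa n(y)$.

(ii) If $b$ is of type 1, then $\Delta u(b)\ge-1$. Moreover, $\Delta u(b)\ge0$ unless $b$ is degenerate or is a solution of one of the $q$ equations $f=a_1,\dots,f=a_q$.
\end{lemma}
\begin{proof}
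(i) Choose $i$ with $t(y)=\log|f-a_i|_y$. Then
$$-t\le-\log|f-a_i|+\sum_{j\ne i}\log^+\Big|\frac{f-a_i}{f-a_j}\Big|,$$
with equality at $y$. The quotient on the right is $h_{ij}/(h_{ij}-1)$, whose reduction has degree $n_{h_{ij}}(y)$. So $\mu(y)\le n(y)$ by \ref{pldef}(b).

Next choose $i,j$ with $u(y)=u_{ij}(y)$. Since $\big|\log|h|\big|=2\log^+|h|-\log|h|$, we get
$$\Delta u(y)\ge\Delta u_{ij}(y)=-2\kappa n_{h_{ij}}(y)\ge-2\kappa n(y).$$

(ii) On the branch at $b$, the function $u$ coincides with some $u_{ij}$. By \ref{pldef}(c), $\Delta u_{ij}(b)\ge\ord_b(h_{ij}'/h_{ij})$. This order is at least $-1$, and it is negative only at the zeros and poles of $h_{ij}$.
\end{proof}

\subsubsection{Fast nodes}
Here is the central estimate of the paper.

\begin{theorem}\label{localth}
If $y$ is a fast node, then $\Delta u(y)\ge(1-3\kappa)\mu(y)$.
\end{theorem}
\begin{proof}
Renumber the finite targets so that $n_{h_{12}}(y)>0$. Apply to $f$ and to the targets the affine transformation that takes $(a_1,a_2)$ to $(0,1)$. It preserves all $h_{ij}$. It changes $t$ by $-\log|a_2-a_1|$, so it also preserves $\mu$. Thus we may assume that $a_1=0$, $a_2=1$ and $h_{12}=f$.

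Now $a_m\in\Lambda$ for $m\ne1$, and $1-a_m\in\Lambda$ for $m\ne2$. The function $f$ has non-constant reduction at $y$. Dividing condition (2) by $\rad(y)$, we obtain
\begin{equation}\label{fasteq}
|\lambda'/\lambda|_y\min\big(|\lambda|_y,|\lambda|_y^{-1}\big)^\kappa<|f'|_y\qquad(\lambda\in\Lambda).
\end{equation}

Let $I$ be the set of indices $m$ with $|a_m|_y\le1$. For $m\in I$ the reduction of $a_m$ is constant by condition (1). Hence $|f-a_m|_y=1$, and $|a_m|\le1$ near $y$. For $m\notin I$ we have $|f-a_m|_y>1$. It follows that $t(y)=0$, and that near $y$
\begin{equation}\label{teq}
t=\min_{m\in I}\log|f-a_m|,\qquad\max(t,0)=\log^+|f|.
\end{equation}

Step 1. {\it For each $m\in I$ there is $m^*\in\{1,2\}\setminus\{m\}$ such that $|h_{mm^*}|=|f-a_m|$ and $|h_{mm^*}'|=|f'|$ near $y$.}

Choose $m^*\in\{1,2\}$ so that $\lambda=a_m-a_{m^*}$ has $|\lambda|_y=1$. The reduction of $\lambda$ is constant, so $|\lambda|=1$ near $y$. This gives the first equality. Since $a_{m^*}$ is a constant,
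$$h_{mm^*}=1-\frac{f-a_{m^*}}\lambda,\qquad h_{mm^*}'=-\frac1\lambda\Big(f'-(f-a_{m^*})\frac{\lambda'}\lambda\Big).$$
One of $\pm\lambda$ lies in $\Lambda$. By (\ref{fasteq}), the second term in the brackets is strictly smaller than the first at $y$, and hence near $y$. This gives the second equality.

Step 2. {\it We have $u(y)=\log|f'|_y$.}

Clearly $u_{12}(y)=\log|f'|_y$. So we must show that $u_{mk}(y)\le\log|f'|_y$ for all $m\ne k$. For a given $m$, it suffices to find one index $l\ne m$ with
\begin{equation}\label{leq}
|h_{ml}|_y=1,\qquad|h_{ml}'|_y\le|f'|_y.
\end{equation}
Indeed, $h_{mk}=\lambda h_{ml}$ with $\lambda\in\Lambda$, so (\ref{leq}) and (\ref{fasteq}) give
$$\exp u_{mk}(y)=\Big|\frac{h_{ml}'}{h_{ml}}+\frac{\lambda'}\lambda\Big|_y\min\big(|\lambda|_y,|\lambda|_y^{-1}\big)^\kappa\le|f'|_y.$$

If $m\in I$, then $l=m^*$ satisfies (\ref{leq}) by Step 1. In particular, the required bound holds for $m=1$ and all $k$.

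If $m\notin I$, take $l=1$. Here $h_{m1}=1-h_{1m}$ and $|h_{1m}|_y=|f/a_m|_y<1$. So $|h_{m1}|_y=1$, and since $\kappa\le1$,
$$|h_{m1}'|_y=|h_{1m}'/h_{1m}|_y\,|h_{1m}|_y\le\exp u_{1m}(y)\le|f'|_y.$$

Step 3. {\it The Laplacian.} By Step 1 and (\ref{teq}), near $y$ we have
$$u\ge\max_{m\in I}u_{mm^*}\ge\log|f'|-t-\kappa|t|=\log|f'|-(1-\kappa)t-2\kappa\log^+|f|.$$
By Step 2 the two ends agree at $y$. Hence
$$\Delta u(y)\ge(1-\kappa)\mu(y)-2\kappa n_f(y).$$
Finally,
$$-t\ge\max\big(-\log|f|,-\log|f-1|\big)=-\log|f|+\log^+\Big|\frac f{f-1}\Big|,$$
with equality at $y$. So $\mu(y)\ge n_f(y)$, and the theorem follows.
\end{proof}

\subsection{The global inequality}

\subsubsection{Summation}
We return to the general data of \ref{datasec} and add up the local estimates.

\begin{theorem}\label{mainth}
For every $\kappa\in[0,1/3]$,
$$(1-3\kappa)(q-2)T(r,f)\le\sum_{i=1}^q\oN(r,f=a_i)+W_\kappa(r)+O(S(r)).$$
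\end{theorem}
\begin{proof}
If some $h_{ij}$ is constant, then $T(r,f)=O(S(r))$ and there is nothing to prove.

If $a_q\ne\infty$, apply the transformation $w\mapsto1/(w-a_q)$ to $f$ and to the targets. It preserves all $h_{ij}$, hence also $W_\kappa$. It changes $T(r,f)$ and $S(r)$ by $O(S(r))$. It changes the solution sets of $f=a_i$ only at degenerate points. So we may assume that $a_q=\infty$.

At every $y\in U^\hyp$ we have
$$\Delta u(y)\ge(1-3\kappa)\mu(y)-w_\kappa(y).$$
At a fast node this is Theorem~\ref{localth}. At any other point $w_\kappa(y)=n(y)$. Then Lemma~\ref{crudelem}(i) shows that the right side is at most $-3\kappa n(y)$ and that the left side is at least $-2\kappa n(y)$.

Adding the points of type 1 by Lemma~\ref{crudelem}(ii), we get
$$N(r,\Delta u)\ge(1-3\kappa)N(r,\mu)-W_\kappa(r)-\sum_{i=1}^q\oN(r,f=a_i)-E(r).$$
On the other hand, $u(\zeta_r)\le-\log r$ by Lemma~\ref{difflem}(i). So $N(r,\Delta u)\le O(\log r)$ by Lemma~\ref{jensenlem}(i). Lemma~\ref{masslem} completes the proof.
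\end{proof}

\section{Second main theorems}\label{appsec}
In this section $f$ is a transcendental meromorphic function on $K$, and $\rho$ is its order.

\subsection{Rational and algebraic targets}

\subsubsection{Targets meromorphic at infinity}
A target is {\em meromorphic at infinity} if it is $\infty$, or if it is a Laurent series in $1/z$ that has finitely many positive powers of $z$ and converges for large $|z|$. Rational functions have this property. For such targets $S(r)=O(\log r)$.

\begin{lemma}\label{speedlem}
Assume that the targets are meromorphic at infinity. There is $C>0$ such that the following hold at all $y\in U^\hyp$ with $|y|$ large.

(i) $n_\lambda(y)=0$ for all $\lambda\in\Lambda$, and $\sigma_\kappa(y)\le C|y|^{-\kappa}$.

(ii) If the values $a_i(\infty)\in K\cup\{\infty\}$ are distinct, then $\sigma_0(y)\le C|y|^{-1}$.
\end{lemma}
\begin{proof}
Each $\lambda\in\Lambda$ has the form $cz^k(1+\eta)$, where $c\ne0$ and $\eta$ is a convergent power series in $1/z$ without constant term. Both $|\eta|_y$ and $|z\eta'|_y$ are $O(|y|^{-1})$. So for large $|y|$ we have $|\lambda|_y\ne1$ if $k\ne0$, and $|\lambda-c|_y<|c|$ if $k=0$. In both cases $n_\lambda(y)=0$. Moreover,
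$$\|d\lambda/\lambda\|_y\le|z\lambda'/\lambda|_y=\Big|k+\frac{z\eta'}{1+\eta}\Big|_y.$$
If $k=0$, this is $O(|y|^{-1})$. If $k\ne0$, it is at most $1$, and $\min(|\lambda|_y,|\lambda|_y^{-1})=O(|y|^{-1})$. This proves (i). In case (ii) all cross-ratios have finite non-zero limits at infinity, so only $k=0$ occurs.
\end{proof}

\subsubsection{Functions of small order}
We now compare the speed of the targets with the lower bound on the different.

\begin{theorem}\label{orderth}
Let $a_1,\dots,a_q$ be $q\ge3$ distinct targets that are meromorphic at infinity.

(i) If $\rho<1/3$, then
$$(1-3\rho)(q-2)T(r,f)\le\sum_{i=1}^q\oN(r,f=a_i)+o(T(r,f)).$$
In particular, (\ref{goal}) holds if $\rho=0$.

(ii) If $\rho<1$ and the values $a_i(\infty)$ are distinct, then
$$(q-2)T(r,f)\le\sum_{i=1}^q\oN(r,f=a_i)+O(\log r).$$
\end{theorem}
\begin{proof}
Fix $\rho'>\rho$. Let $h$ be one of the $h_{ij}$, and let $y$ be a point with $n_h(y)>0$ and $s=|y|$ large. By (\ref{chareq}),
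$$n_h(y)\log2\le N(2s,n_h)=T(2s,f)+O(\log s).$$
Hence $n_h(y)\le s^{\rho'}$, and Lemma~\ref{difflem}(ii) gives $\delta_h(y)\ge s^{-\rho'}$.

For (i), take any $\kappa$ with $\rho<\kappa\le1/3$ and choose $\rho'<\kappa$. By Lemma~\ref{speedlem}(i), all nodes with $|y|$ large are fast. So there are finitely many slow nodes, and $W_\kappa(r)=O(\log r)$. Apply Theorem~\ref{mainth}. Since $\log r=o(T(r,f))$ and $\kappa$ can be arbitrarily close to $\rho$, we obtain (i).

For (ii), take $\kappa=0$ and $\rho'<1$. Then $W_0(r)=O(\log r)$ by Lemma~\ref{speedlem}(ii), and Theorem~\ref{mainth} applies again.
\end{proof}

\subsubsection{The defect relation}
The {\em truncated defect} of a target $a$ is
$$\Theta(a,f)=1-\limsup_{r\to\infty}\frac{\oN(r,f=a)}{T(r,f)}.$$
It is non-negative for small targets. Applying Theorem~\ref{orderth}(i) to each finite set of rational targets, we obtain the following.

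\begin{corollary}\label{defectcor}
If $f$ has order zero, then $\sum_{a\in K(z)\cup\{\infty\}}\Theta(a,f)\le2$.
\end{corollary}

\begin{corollary}\label{algcor}
Let $P\in K[z,w]$ be squarefree of degree $q\ge3$ in $w$. If $f$ has order zero, then
$$(q-2)T(r,f)\le\oN\big(r,P(z,f)=0\big)+o(T(r,f)).$$
\end{corollary}
\begin{proof}
By the convergent form of Puiseux's theorem, there is $k\ge1$ such that the $q$ roots $a_i(\xi)$ of $P(\xi^k,w)$ are meromorphic at infinity. They are distinct. The function $F(\xi)=f(\xi^k)$ satisfies $T(r,F)=T(r^k,f)+O(\log r)$, so it has order zero.

For large $|\xi|$, the values $a_i(\xi)$ are finite and distinct, and the leading coefficient of $P$ does not vanish. Also, each $b\ne0$ has $k$ distinct $k$-th roots. Therefore
$$\sum_i\oN(r,F=a_i)=\oN\big(r^k,P(z,f)=0\big)+O(\log r).$$
It remains to apply Theorem~\ref{orderth}(i) to $F$.
\end{proof}

\begin{remark}
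(i) The coefficient $q-2$ cannot be increased for any set of rational targets. After a M\"obius transformation over $K(z)$ we have $a_1=0$ and $a_q=\infty$. Take $f=g^k$, where $g$ is a transcendental entire function of order zero. Then
$$\sum_i\oN(r,f=a_i)\le(q-2+1/k)T(r,f)+O(\log r).$$

(ii) Order zero does not bound the wild ramification. Choose $c,b_k\in K$ with $|c|=|c-1|=1$ and $|b_k|=p^{k^2}$. The function
$$f=\prod_{k\ge1}\frac{1-(z/b_k)^{p^k}}{1-(cz/b_k)^{p^k}}$$
has order zero, and its reduction at $\zeta_{|b_k|}$ is purely inseparable of degree $p^k$.
\end{remark}

\subsection{Functions with a deficient value}

\subsubsection{Concentration of zeros}
The value $\infty$ is {\em deficient} for $f$ if $\liminf m(r,f)/T(r,f)>0$. This holds for every transcendental entire function. Let $\nu(r)$ be the least positive integer such that each maximal disc in $|z|\le r$ contains at most $\nu(r)$ zeros of $f$, counted with multiplicity. The next theorem makes no assumption on the order.

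\begin{theorem}\label{defth}
Assume that $\infty$ is deficient for $f$ and that $\nu(r)\log\nu(r)=o(T(r,f))$. Then any $q\ge3$ distinct small targets satisfy
$$(q-2)T(r,f)\le\sum_{i=1}^q\oN(r,f=a_i)+O\big(S(r)+\nu(r)E(r)\big).$$
In particular, (\ref{goal}) holds for all rational targets, with error term $O(\log r)$. If $\nu$ is bounded, then (\ref{goal}) holds for all small targets.
\end{theorem}
\begin{proof}
If $\infty$ is not a target, we add it. This increases the left side by $T(r,f)$ and the right side by at most $T(r,f)$. So we may assume that $a_q=\infty$. By Theorem~\ref{mainth}, it suffices to prove that $W_0(r)=O(S(r)+\nu(r)E(r))$.

If $g$ is a non-zero function among the $a_i$ and $a_i-a_j$ with $i,j<q$, then $\big|\log|g|_s\big|=O(S(s))=o(T(s,f))$. Since $\infty$ is deficient, for all large $s$ and all distinct $i,j<q$ we get
\begin{equation}\label{bigeq}
|f|_s>|a_i|_s,\qquad\log|h_{ij}|_s>\nu(s)\log\nu(s)\ge0.
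\end{equation}
In particular, $\zeta_s$ is not a node. Fix such an $s$, a maximal disc $D$ on the circle $|z|=s$, and a function $h=h_{ij}$. Write $Z(g)$ and $P(g)$ for the numbers of zeros and poles of $g$ in $D$. Put $P_D=\sum_{i<q}P(a_i)$. We will use that the sum of the Laplacian of a PL function over $D$ is minus its slope from $\zeta_s$ into $D$.

Step 1. {\it We have $\sum_{y\in D}n_h(y)=Z(h)\le\nu(s)+2P_D$.}

By (\ref{bigeq}), the function $\log^+|1/h|$ vanishes near $\zeta_s$. So its Laplacian sums to zero over $D$, which is the equality. Also $|f-a_i|=|f|$ near $\zeta_s$, and hence
$$Z(f-a_i)=Z(f)-P(f)+P(f-a_i)\le\nu(s)+P(a_i).$$
Since $Z(h)\le Z(f-a_i)+P(a_j-a_i)$, the inequality follows.

Step 2. {\it If $D$ contains no degenerate point, then all nodes in $D$ are fast for $\kappa=0$.}

Each $\lambda\in\Lambda$ has no zeros or poles in $D$. So $n_\lambda$ vanishes on $D$. By the maximum principle and Lemma~\ref{difflem}(i), $|\lambda'/\lambda|\le1/s$ on $D$. Thus $\sigma_0(y)\le\rad(y)/s$.

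Let $y\in D$ satisfy $n_h(y)>0$. Here $P_D=0$, so $n_h(y)\le Z(h)\le\nu(s)$ by Step 1. Along the path from $y$ to $\zeta_s$ the slope of $\log|h|$ is at most $Z(h)$, and $|h|_y=1$. Therefore
$$\log|h|_s\le\nu(s)\log\big(s/\rad(y)\big).$$
By (\ref{bigeq}), this gives $s/\rad(y)>\nu(s)$. Using Lemma~\ref{difflem}(ii), we conclude that
$$\sigma_0(y)<1/\nu(s)\le1/n_h(y)\le\delta_h(y).$$

By Step 2, all but finitely many slow nodes lie in maximal discs that contain a degenerate point. The function $|y|$ is constant on each maximal disc. So summing the bound of Step 1 over these discs gives $W_0(r)=O(\nu(r)E(r)+S(r))$.

For rational targets we can choose $r_0$ so large that $E=0$. If $\nu$ is bounded, the error term is $O(S(r))=o(T(r,f))$.
\end{proof}

\section{Finite coverings of the line}\label{coversec}

\subsection{The ramification term}

\subsubsection{Notation}
Let $\pi\colon Y\to\bfA^1$ be a finite morphism of degree $d$ from a connected smooth analytic curve to the Berkovich affine line. We view $z$ as a function on $Y$, and put $|y|=|z|_y$ and $h'=dh/dz$. The counting functions are defined as before, by summing over $\pi^{-1}(U)$. For $y$ above $\zeta_r$, let $d_y$ be the local degree of $\pi$. For a meromorphic function $f$ on $Y$ put
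$$T(r,f)=\sum_{\pi(y)=\zeta_r}d_y\log^+|f|_y+N(r,\dv_\infty f),\qquad N_\ram(r)=N(r,\dv(dz)).$$

\begin{theorem}\label{coverth}
Let $f$ be a meromorphic function on $Y$ of order $\rho<1/3$ such that $\log r=o(T(r,f))$. Then any $q\ge3$ distinct targets $a_i\in K(z)\cup\{\infty\}$ satisfy
$$(1-3\rho)(q-2)T(r,f)\le\sum_{i=1}^q\oN(r,f=a_i)+N_\ram(r)+o(T(r,f)).$$
\end{theorem}
\begin{proof}
We first establish the facts of Section~\ref{plsec} on $Y$.

Step 1. {\it Potential theory.} Define PL functions as in \ref{pldef}, with slopes taken in the canonical metric of $Y$. On $r_0\le|z|\le r$ they are locally constant outside a finite graph. The statements of \ref{pldef} and \ref{redsec} hold by the Poincar\'e--Lelong formula on curves \cite[Section~3.3]{Thu}.

Apply Green's identity on such a graph to a PL function $u$ and to $v=\log(r/|z|)$. The function $v$ is harmonic and vanishes above $\zeta_r$. At a point $y$ above $\zeta_r$, its slopes along the branches pointing into $|z|<r$ add up to $d_y$. The boundary terms above $\zeta_{r_0}$ are $O(\log r)$. Hence
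$$\sum_{\pi(y)=\zeta_r}d_yu(y)=N(r,\Delta u)+O(\log r).$$
This replaces Lemma~\ref{jensenlem}(i), and Lemma~\ref{jensenlem}(ii) and \ref{charsec} follow from it as before.

Step 2. {\it The different.} Let $\|\ \|_y$ be the K\"ahler norm at a point $y$ not of type 1. Let $h$ be a non-constant meromorphic function, with local degree $k$ and different $\delta$ at $y$. By \cite[Theorems~2.3.2(i), 2.4.4 and 4.2.6(i)]{CTT},
$$\|dh\|_y=\delta\cdot\rad(h(y)),\qquad|k|\le\delta\le1.$$
If $n_h(y)>0$, then $h(y)$ is the Gauss point, and $k=n_h(y)$ because the completed residue field of that point is stable. So Lemma~\ref{difflem} holds on $Y$. Taking $h=z$, we also get $\|dz\|_y\le|y|$ everywhere, and $\|dz\|_y\ge r/d$ above $\zeta_r$.

Step 3. {\it The inequality.} The proofs of Lemma~\ref{masslem}, Lemma~\ref{crudelem}(i) and Theorem~\ref{localth} now apply on $Y$. The only change is that (\ref{fasteq}) is obtained by dividing by $\|dz\|_y$.

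At a point $b$ of type 1 we have $\ord_b(h'/h)=\ord_b(dh/h)-\ord_b(dz)$. So both bounds of Lemma~\ref{crudelem}(ii) decrease by $\ord_b(dz)$. Above $\zeta_r$ we have $u\le\log(d/r)$ by Step 2. Hence Theorem~\ref{mainth} holds on $Y$ with $N_\ram(r)$ added to the right side.

Finally, Lemma~\ref{speedlem}(i) holds on $Y$ because $\|dz\|_y\le|y|$. So the proof of Theorem~\ref{orderth}(i) applies without change.
\end{proof}

\end{document}
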